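\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxsize=1.4em,centertableaux]{ytableau}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oI}{\overline{I}}
\newcommand{\oS}{\overline{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Tab}{Tab}

\title{Standard monomials modulo Frobenius without straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the Casabella--Yu character formula for powers of the ideal of $2\times2$ minors modulo Frobenius in characteristic two. The change of variables $y_i\mapsto x_i+y_i$ and a comparison of leading monomials replace the straightening algorithm. In an independent final subsection, we combine the same substitution with standard facts on $\SL_2$ to obtain the formula conjectured by Gao--Raicu--VandeBogert in every positive characteristic.
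\end{abstract}

\maketitle

\section{Introduction}

Standard monomial theory describes the powers of a determinantal ideal in terms of Young tableaux \cite[Ch.~3]{BCRV}. Motivated by the cohomology of line bundles on flag varieties, Gao, Raicu and VandeBogert \cite{GRV} asked what remains of this description modulo a Frobenius power of the maximal ideal. Casabella and Yu \cite{CY} answered the question for matrices with two rows in characteristic two. The purpose of this paper is to give a simpler proof of their theorem.

Let $\bk$ be an algebraically closed field of characteristic $p>0$, let $R=\bk[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and let $I\subset R$ be generated by the minors $x_iy_j-x_jy_i$. A subscript $(a,b)$ indicates the part of degree $a$ in the $x$'s and degree $b$ in the $y$'s. We give both $x_i$ and $y_i$ the weight $t_i$. The \emph{character} $[W]$ of a space $W$ is the sum of the weights in a basis of weight vectors. Classically, for $a\geq b\geq d$, the character of the $\GL_n$-representation $(I^d/I^{d+1})_{(a,b)}$ is the Schur polynomial $s_{(a+b-d,d)}$.

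Now put
\[\oR=R/(x_1^p,\ldots,x_n^p,y_1^p,\ldots,y_n^p),\qquad \oI=I\oR.\]
Let $h^{(p)}_r$ be the sum of the monomials of degree $r$ in $t_1,\ldots,t_n$ whose exponents are all less than $p$, and define the \emph{$p$-truncated Schur polynomial}
\[s^{(p)}_{(u,v)}=h^{(p)}_uh^{(p)}_v-h^{(p)}_{u+1}h^{(p)}_{v-1}.\]
According to \cite[Conjecture 6.1]{GRV}, the character of $(\oI^d/\oI^{d+1})_{(a,b)}$ should be $s^{(p)}_{(a+b-d,d)}$ whenever $a-b\geq p-1$. For $p=2$, the following theorem confirms this and also covers $a=b$.

\begin{theorem}[{Casabella--Yu \cite[Theorem 1.1]{CY}}]\label{thm:main}
If $p=2$ and $a\geq b\geq d\geq0$, then
\[\left[\left(\oI^d/\oI^{d+1}\right)_{(a,b)}\right]=\begin{cases}
\sum_{j=1}^a(-1)^{j-1}s^{(2)}_{(a+j,a-j)}&\text{if $a=b=d\geq1$},\\[6pt]
s^{(2)}_{(a,a)}+\sum_{j=2}^a(-1)^js^{(2)}_{(a+j,a-j)}&\text{if $a=b=d+1$},\\[6pt]
s^{(2)}_{(a+b-d,d)}&\text{otherwise.}
\end{cases}\]
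\end{theorem}

The condition $d\geq1$ in the first case is implicit in \cite{CY}. For $a=b=d=0$ the space is $\bk$, with character $1=s^{(2)}_{(0,0)}$.

As in \cite{CY}, the theorem comes from a basis $\{G_T\}$ indexed by tableaux. Most of the work there goes into showing that the $G_T$ span each quotient, by a straightening algorithm with many cases. We prove linear independence instead. After the substitution $y_i\mapsto x_i+y_i$, which fixes every minor, the leading monomial of $G_T$ is the product of the $x$'s indexed by the first row of $T$ and the $y$'s indexed by the second. This monomial determines $T$, and it also detects which power of $\oI$ contains $G_T$. Spanning then follows by counting. The proof is self-contained, and uses neither the Pl\"ucker relations nor the classical standard basis theorem.

\subsection{Relation to earlier work}

The tableaux we use were introduced in \cite[Definition 6.2]{GRV}. Our $G_T$ are the $2$-standard monomials of \cite[\S3]{CY}, written in factored form. The two identities in the proof of Lemma~\ref{lem:absorb}, the special role of tableaux with identical rows, and the dimension count also come from \cite{CY}. For $p=2$ the ring $\oR$ is an exterior algebra, and products of the same kind appear in the characteristic-free Cauchy filtration \cite{ABW} and in the standard basis of \cite{GRS}.

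Leading monomials are a classical tool for proving that standard monomials are independent; see \cite[\S6]{GRV} and \cite[\S2]{CY}. The idea of applying a polarization or a substitution first is also classical, as in the Capelli operators of \cite{DKR} and the proof of \cite[Theorem 5.3]{Swan}. Our contribution is the observation that one such substitution keeps the leading monomials nonzero in $\oR$ and determines the whole $\oI$-adic filtration.

\subsection{Outline}

In \S\ref{sec:prelim} we count tableaux and record two relations in $\oR$. We define the $G_T$ in \S\ref{sec:construction}, and show in \S\ref{sec:basis} that they give bases for the powers of $\oI$. Theorem~\ref{thm:main} is deduced in \S\ref{sec:main}. The extension to other primes in \S\ref{subsec:odd} plays no part in its proof.

\subsection{Notation}

Until \S\ref{subsec:odd}, we take $p=2$ and use the following conventions.
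\begin{itemize}
\item The integers $a\geq b\geq0$ are fixed, with $a\geq1$.
\item $e_r=h^{(2)}_r$ is the elementary symmetric polynomial, with $e_r=0$ for $r<0$.
\item $[i,j]=x_iy_j+x_jy_i\in\oI$ and $z_i=x_iy_i\in\oR$. In particular, $[i,i]=0$.
\item The squarefree monomials form a basis of $\oR$. Such a monomial \emph{occurs} in $f\in\oR$ if its coefficient in $f$ is nonzero.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We first describe the tableaux that index the basis.

\begin{definition}
Let $u\geq v\geq0$. A \emph{$2$-semistandard tableau} $T$ of shape $(u,v)$ consists of two rows $\alpha_1<\cdots<\alpha_u$ and $\beta_1<\cdots<\beta_v$ with entries in $\{1,\ldots,n\}$, such that $\alpha_i\leq\beta_i$ for $1\leq i\leq v$. We write $\Tab^{(2)}_{(u,v)}$ for the set of these tableaux, and $t^T=t_{\alpha_1}\cdots t_{\alpha_u}t_{\beta_1}\cdots t_{\beta_v}$.
\end{definition}

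The next statement is a case of the dual Jacobi--Trudi identity. For completeness we include the usual exchange argument \cite{GV}.

\begin{proposition}\label{prop:count}
For $u\geq v\geq0$, we have $\sum_{T\in\Tab^{(2)}_{(u,v)}}t^T=e_ue_v-e_{u+1}e_{v-1}=s^{(2)}_{(u,v)}$.
\end{proposition}

\begin{proof}
This is clear for $v=0$, so let $v\geq1$. The product $e_ue_v$ enumerates the pairs $(\alpha,\beta)$ of strictly increasing rows of lengths $u$ and $v$. If such a pair is not $2$-semistandard, take the first $i$ with $\beta_i<\alpha_i$, and exchange initial segments to form
\[\gamma=(\beta_1,\ldots,\beta_i,\alpha_i,\ldots,\alpha_u),\qquad \delta=(\alpha_1,\ldots,\alpha_{i-1},\beta_{i+1},\ldots,\beta_v).\]
These are strictly increasing rows of lengths $u+1$ and $v-1$. Every such pair $(\gamma,\delta)$ arises exactly once: recover $i$ as the first index with $\gamma_i<\delta_i$, where $\delta_v=\infty$, and exchange the segments back. Thus the pairs that are not $2$-semistandard contribute $e_{u+1}e_{v-1}$.
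\end{proof}

Let
\[\cT=\bigsqcup_{v=0}^b\Tab^{(2)}_{(a+b-v,v)}.\]
By Proposition~\ref{prop:count}, the sum $\sum_{T\in\cT}t^T$ telescopes to $e_ae_b$. Hence
\begin{equation}\label{eqn:count}
\#\cT=\binom na\binom nb=\dim_\bk\oR_{(a,b)}.
\end{equation}

The following lemma says that, next to a variable or a minor, each $z_k$ counts as a minor.

\begin{lemma}\label{lem:absorb}
If $z=z_{k_1}\cdots z_{k_r}$ with $r\geq0$, then $zx_i\in\oI^r$ and $z[i,j]\in\oI^{r+1}$ for all $i,j$.
\end{lemma}

\begin{proof}
Since $x_k^2=y_k^2=0$, we have
\[z_kx_i=[i,k]\,x_k\qquad\text{and}\qquad z_k[i,j]=[i,k]\,[j,k]\]
for all $i,j,k$. Both claims follow by induction on $r$.
\end{proof}

\section{Construction of the basis}\label{sec:construction}

We attach to each tableau an element of $\oR_{(a,b)}$, and a power of $\oI$ that contains it.

\begin{definition}
Let $T\in\cT$ have rows $\alpha,\beta$ and shape $(u,v)$, so that $v\leq b\leq a\leq u$. Set
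\[G_T=c_1\cdots c_v\cdot x_{\alpha_{v+1}}\cdots x_{\alpha_a}\cdot y_{\alpha_{a+1}}\cdots y_{\alpha_u},\qquad\text{where}\quad
c_i=\begin{cases}[\alpha_i,\beta_i]&\text{if $\alpha_i<\beta_i$},\\ z_{\alpha_i}&\text{if $\alpha_i=\beta_i$}.\end{cases}\]
This element has bidegree $(a,b)$ and weight $t^T$. We call $T$ \emph{doubled} if its two rows are identical, which forces $u=v=a=b$. The \emph{level} of $T$ is
\[\ell(T)=\begin{cases}v-1&\text{if $T$ is doubled},\\ v&\text{otherwise.}\end{cases}\]
\end{definition}

\begin{lemma}\label{lem:member}
For every $T\in\cT$, we have $G_T\in\oI^{\ell(T)}$.
\end{lemma}

\begin{proof}
Write $c_1\cdots c_v$ as $z=z_{k_1}\cdots z_{k_r}$ times $v-r$ minors. If $r<v$, apply Lemma~\ref{lem:absorb} to $z$ and one of these minors. If $v<a$, apply it to $z$ and the factor $x_{\alpha_a}$. Either way, $G_T\in\oI^v$. In the remaining case $r=v=a$, the tableau is doubled, and the same lemma gives
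\[G_T=(z_{\alpha_1}\cdots z_{\alpha_{a-1}}x_{\alpha_a})\,y_{\alpha_a}\in\oI^{a-1}.\qedhere\]
\end{proof}

\section{Independence and span}\label{sec:basis}

The goal of this section is to prove the following basis theorem.

\begin{theorem}\label{thm:basis}
For every $d\geq0$, the elements $G_T$ with $T\in\cT$ and $\ell(T)\geq d$ form a basis of $\oI^d_{(a,b)}$.
\end{theorem}

Since $(x_i+y_i)^2=0$, there is a $\bk$-algebra homomorphism
\[\sigma:\oR\to\oR,\qquad \sigma(x_i)=x_i,\quad\sigma(y_i)=x_i+y_i.\]
It fixes every $[i,j]$ and every $z_i$. In particular, $\sigma(\oI^d)\subset\oI^d$ for all $d$.

Order monomials lexicographically, with $x_1>\cdots>x_n>y_1>\cdots>y_n$. For $T\in\cT$ with rows $\alpha,\beta$ and shape $(u,v)$, put
\[m_T=x_{\alpha_1}\cdots x_{\alpha_u}\,y_{\beta_1}\cdots y_{\beta_v}.\]
This monomial is squarefree, and distinct tableaux give distinct monomials.

\begin{lemma}\label{lem:lead}
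The largest monomial occurring in $\sigma(G_T)$ is $m_T$.
\end{lemma}

\begin{proof}
We have
\[\sigma(G_T)=c_1\cdots c_v\cdot x_{\alpha_{v+1}}\cdots x_{\alpha_a}\cdot(x_{\alpha_{a+1}}+y_{\alpha_{a+1}})\cdots(x_{\alpha_u}+y_{\alpha_u}).\]
Expand this product in the polynomial ring $R$. The leading term of $c_i$ is $x_{\alpha_i}y_{\beta_i}$ and that of $x_j+y_j$ is $x_j$, so the leading term of the product is $m_T$. Passing to $\oR$ only deletes the terms that are not squarefree, so $m_T$ survives.
\end{proof}

\begin{lemma}\label{lem:absent}
The monomial $m_T$ occurs in no element of $\oI^{\ell(T)+1}$.
\end{lemma}

\begin{proof}
If $T$ is not doubled, then $m_T$ has degree $\ell(T)$ in the $y$'s, whereas every monomial occurring in an element of $\oI^{\ell(T)+1}$ has larger degree in the $y$'s.

If $T$ is doubled, then $\ell(T)+1=a$, and $m_T=z_{\alpha_1}\cdots z_{\alpha_a}$ has bidegree $(a,a)$. The space $\oI^a_{(a,a)}$ is spanned by the elements $[i,j]g$, where $g$ is a product of $a-1$ minors. Let $\tau$ be the automorphism of $\oR$ that exchanges $x_k$ and $y_k$ for all $k$. It fixes every minor, so
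\[[i,j]g=h+\tau(h),\qquad\text{where }h=x_iy_jg.\]
Since $\tau$ permutes the monomials and fixes $m_T$, the coefficients of $m_T$ in $h$ and in $\tau(h)$ are equal. In characteristic two they cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $f=\sum_{T\in\cT}\lambda_TG_T$, where the $\lambda_T\in\bk$ are not all zero. Among the tableaux with nonzero coefficient, let $U$ be the one for which $m_U$ is largest. By Lemma~\ref{lem:lead}, $m_U$ occurs in $\sigma(f)$. By Lemma~\ref{lem:absent}, $\sigma(f)\notin\oI^{\ell(U)+1}$, and therefore
\begin{equation}\label{eqn:key}
f\notin\oI^{\ell(U)+1}.
\end{equation}
In particular $f\neq0$. Thus the $G_T$ are linearly independent, and by \eqref{eqn:count} they form a basis of $\oR_{(a,b)}$.

The subspace $\oI^d_{(a,b)}$ contains the $G_T$ with $\ell(T)\geq d$, by Lemma~\ref{lem:member}. It contains no nonzero combination of the $G_T$ with $\ell(T)<d$, by \eqref{eqn:key}. It is therefore spanned by the former.
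\end{proof}

\begin{example}
For $a=b=2$, the tableaux of weight $t_1t_2t_3^2$ are
\[T=\ytableaushort{123,3}\qquad\text{and}\qquad U=\ytableaushort{13,23}\,,\]
of levels $1$ and $2$. We have $G_U=[1,2]z_3=[1,3][2,3]\in\oI^2$. The element $G_T=[1,3]x_2y_3=x_2x_3y_1y_3$ has the same bidegree, but
\[\sigma(G_T)=x_1x_2x_3y_3+x_2x_3y_1y_3.\]
The leading term $m_T$ contains only one $y$, which shows that $G_T\notin\oI^2$.
\end{example}

\section{Proof of the character formula and an extension}\label{sec:main}

When $a=b$, the weights of the doubled tableaux add up to $D=e_a(t_1^2,\ldots,t_n^2)$. This polynomial accounts for the alternating sums in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:alt}
We have $D=\sum_{j=0}^a(-1)^js^{(2)}_{(a+j,a-j)}$.
\end{lemma}

\begin{proof}
Comparing coefficients of $q^{2a}$ in $\prod_i(1-t_i^2q^2)=\prod_i(1+t_iq)\prod_i(1-t_iq)$ gives
\[D=e_a^2+2\sum_{j=1}^a(-1)^je_{a+j}e_{a-j}=\sum_{j=0}^a(-1)^j\left(e_{a+j}e_{a-j}-e_{a+j+1}e_{a-j-1}\right).\qedhere\]
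\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $a=0$ was noted in the introduction, so let $a\geq1$. By Theorem~\ref{thm:basis}, the classes of the $G_T$ with $\ell(T)=d$ form a basis of $(\oI^d/\oI^{d+1})_{(a,b)}$. The level of a tableau is the length of its second row, except that for $a=b$ the doubled tableaux move from level $a$ to level $a-1$. Hence, by Proposition~\ref{prop:count},
\[\left[\left(\oI^d/\oI^{d+1}\right)_{(a,b)}\right]=\sum_{\ell(T)=d}t^T=\begin{cases}
s^{(2)}_{(a,a)}-D&\text{if $a=b=d$},\\[4pt]
s^{(2)}_{(a+1,a-1)}+D&\text{if $a=b=d+1$},\\[4pt]
s^{(2)}_{(a+b-d,d)}&\text{otherwise.}
\end{cases}\]
Substituting Lemma~\ref{lem:alt} completes the proof.
\end{proof}

\subsection{Other characteristics}\label{subsec:odd}

Now let $p$ be any prime. The substitution $\sigma$ is still defined on $\oR$ and fixes the minors. It reduces \cite[Conjecture 6.1]{GRV} to the case $b=d$, which we treat by representation theory. We are not aware of an earlier proof for odd $p$.

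Let $G=\SL_2$ act in the standard way on the span of each pair $x_i,y_i$, including an extra pair $x_0,y_0$. Let $S^m$ be the degree $m$ part of $\bk[x_0,y_0]$, which is zero for $m<0$. A finite-dimensional rational $G$-module is \emph{good} if it has a filtration with quotients of the form $S^m$. We use the following standard facts.
\begin{enumerate}
\item[(i)] Tensor products of good modules are good, and $H^1(G,M)=0$ if $M$ is good \cite[II.4.21, II.4.13]{Jan}.
\item[(ii)] If $M$ is good and $m\geq0$, then $\dim(S^m\otimes M)^G$ is the number of quotients isomorphic to $S^m$ \cite[II.4.16]{Jan}. This number is $\dim M_m-\dim M_{m+2}$, where $M_j$ is the weight $j$ space for the diagonal torus of $G$.
\item[(iii)] The algebra $R[x_0,y_0]^G$ is generated by the $x_iy_j-x_jy_i$ with $0\leq i<j\leq n$ \cite{DP}.
\end{enumerate}

\begin{theorem}
If $a-b\geq p-1$ and $b\geq d\geq0$, then $[(\oI^d/\oI^{d+1})_{(a,b)}]=s^{(p)}_{(a+b-d,d)}$.
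\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eqn:top}
[\oI^v_{(u,v)}]=s^{(p)}_{(u,v)}\qquad\text{whenever $v\geq0$ and $m=u-v\geq p-1$.}
\end{equation}
Let $F\subset S^p$ be the submodule spanned by $x_0^p$ and $y_0^p$. Every monomial of degree $m+p\geq2p-1$ is divisible by one of these, so the Koszul sequence
\[0\to S^{m-p}\to S^m\otimes F\to S^{m+p}\to0\]
is exact. Thus $S^m\otimes F$ is good.

Let $\oS^j$ be the degree $j$ part of $\bk[x_0,y_0]/(x_0^p,y_0^p)$. It vanishes for $j>2p-2$, and for $j\leq2p-2$ the kernel of $S^j\to\oS^j$ is $F\otimes S^{j-p}$. For $0\leq j<p$, the module $\oS^j=S^j$ is self-dual. For $p\leq j\leq2p-2$, multiplication into the trivial module $\oS^{2p-2}$ gives $\oS^j\cong(S^{2p-2-j})^*\cong S^{2p-2-j}$. So every $\oS^j$ is good.

Each nonzero $\GL_n$-weight space of $\oR$ has the form $\bigotimes_i\oS^{\mu_i}$ with all $\mu_i\leq2p-2$, and is good by (i). Factor the surjection
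\[S^m\otimes\bigotimes_iS^{\mu_i}\longrightarrow S^m\otimes\bigotimes_i\oS^{\mu_i}\]
by truncating one factor at a time. At each step the kernel is $S^m\otimes F$ tensored with good modules, so by (i) the map is surjective on $G$-invariants.

Let $\oR_{u+v}$ be the part of $\oR$ of total degree $u+v$. By (iii) and this surjectivity, $W=(S^m\otimes\oR_{u+v})^G$ is spanned by the products of $v$ minors from $\oI$ and $m$ factors $x_iy_0-x_0y_i$. Setting $(x_0,y_0)=(0,1)$ therefore maps $W$ onto $\oI^v_{(u,v)}$, preserving $\GL_n$-weights. This map is injective, because the elements of $W$ are $G$-equivariant polynomial maps $\bk^2\to\oR$, and $G$ is transitive on $\bk^2\setminus\{0\}$. Applying (ii) in each $\GL_n$-weight gives $[W]=[\oR_{(u,v)}]-[\oR_{(u+1,v-1)}]$, which proves \eqref{eqn:top}.

Now send $f\in\oI^d_{(a,b)}$ to the component of $\sigma(f)$ of bidegree $(a+b-d,d)$. This map kills $\oI^{d+1}_{(a,b)}$. On a product of $d$ minors and a monomial, it replaces each $y_i$ in the monomial by $x_i$. It therefore induces a weight-preserving surjection
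\[(\oI^d/\oI^{d+1})_{(a,b)}\longrightarrow\oI^d_{(a+b-d,d)}.\]
Since $a+b-2d\geq p-1$, the target has character $s^{(p)}_{(a+b-d,d)}$ by \eqref{eqn:top}. Summed over $0\leq d\leq b$, the characters of the sources and of the targets both telescope to $h^{(p)}_ah^{(p)}_b$. Hence all these surjections are isomorphisms.
\end{proof}

\end{document}
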